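\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\um}{\underline m}
\newcommand{\us}{\underline s}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the central limit theorem for regularized canonical correlation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the central limit theorem (CLT) of Yang and Pan for linear statistics of the classical and regularized sample canonical correlation coefficients of two independent high dimensional random vectors. The statistic is written as an integral of log-determinants of a matrix that is linear in the data. Shrinking the random part of this matrix, and compensating by a deterministic shift, leads to a scalar linear differential equation for the characteristic function. Its solution gives normality, the mean and the covariance together. One argument covers the classical case and both regularized cases under the original moment assumptions, and it applies to all smooth test functions.
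\end{abstract}

\section{Introduction}

Many data sets contain about as many variables as observations, and the null distributions of classical multivariate statistics must then be derived afresh. A basic example is the test of
\[
\mathbb H_0:\ \mathbf x\text{ and }\mathbf y\text{ are independent},
\]
where $\mathbf x$ and $\mathbf y$ have dimensions $p_1$ and $p_2$. Collect $n$ independent observations of them as the columns of matrices $X$ and $Y$. Yang and Pan \cite{YP} base their tests on the eigenvalues of
\begin{equation}\label{T}
T=\Bigl(\frac1nXX^T+tI\Bigr)^{-1}\frac1nXPX^T,\qquad P=Y^T(YY^T)^-Y,\qquad t\ge0,
\end{equation}
where $^-$ denotes the Moore--Penrose inverse. These eigenvalues lie in $[0,1]$. They are the squared sample canonical correlation coefficients when $t=0$, and their regularized versions when $t>0$.

The main result of \cite{YP} is a CLT for $\tr\phi(T)$ under $\mathbb H_0$. It is their Theorem 2.2 for $t=0$ and their Theorem 2.3 for $t>0$. As outlined in their introduction, the proof first treats Gaussian data, through Zheng's CLT for $F$-matrices \cite{Z} and a new CLT for perturbed sample covariance matrices. It then passes to general data by interpolation with a smooth cutoff.

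Our strategy is to work with $\log|\det(T-z)|$. Up to terms that drop out, this is the log-determinant of a block matrix that is linear in $X$. We join that matrix to a deterministic one by a path on which the resolvent stays close to its initial value. In the Gaussian case, the derivative of the characteristic function along the path involves only one nonnegligible trace, and a $2\times2$ linear system determines that trace. A Taylor expansion then removes the Gaussian assumption. No earlier CLT is used. There is no truncation, martingale decomposition, tightness argument for a process, or separate computation of the bias. The absence of outlying eigenvalues comes out as a consequence of the CLT.

We mention some related work. For $t=0$, Wachter \cite{W} found the limiting spectral distribution (LSD). Bao, Hu, Xu and Zhang \cite{BHXZ} proved a CLT for block correlation matrices that includes the case $t=0$. It needs no condition on the kurtosis, but assumes more than four moments. Li \cite{L} studies a different ridge statistic, through a fixed number of principal components or the largest root. The usual scheme for such CLTs, due to Bai and Silverstein \cite{BS}, treats the fluctuation, tightness and the bias separately; see \cite{BLP,HP} for separable models and \cite{NY} for smooth test functions.

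The individual devices used below are known, and our contribution is the way they combine for \eqref{T}. The block linearization is of the type used in \cite{KY}. The path is a Guerra-type interpolation \cite{G}, or equivalently a characteristic of the resolvent flow \cite{SW}. Characteristics are used for log-determinants of Wigner matrices in \cite[Section 7]{LS}, and in block form in \cite{CES}. Gaussian integration by parts with the Poincar\'e inequality, and variances of the form $-\log(1-\kappa)$, appear for log-determinants in \cite{HKLNP,HLN}. The comparison with Gaussian entries follows Lytova and Pastur \cite{LP}, as does that of \cite{YP}. Excluding outliers by smooth statistics is an idea of Haagerup and Thorbj{\o}rnsen \cite{HT}.

Section~\ref{sec2} states the assumptions and the main results. Section~\ref{sec3} puts them in the form given in \cite{YP}. Appendix~\ref{appA} contains three lemmas and the proof of the CLT. Appendix~\ref{appB} contains deterministic computations of supports and of explicit formulas.

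\section{Methodology and theory}\label{sec2}

We work under $\mathbb H_0$ and the assumptions of \cite{YP}.

\begin{ass}\label{a1}
$p_1/n\to c_1$ and $p_2/n\to c_2$, with $c_1,c_2\in(0,\infty)$.
\end{ass}

\begin{ass}\label{a2}
$X=\Sigma^{1/2}W$ and $Y=\Sigma_{\mathbf{yy}}^{1/2}V$, where $\Sigma$ and $\Sigma_{\mathbf{yy}}$ are deterministic and positive definite. The matrices $W$ and $V$ are independent. Each has i.i.d.\ real entries of mean zero and variance one, whose law does not depend on $n$, and $\E W_{11}^4=3$.
\end{ass}

\begin{ass}\label{a3}
Either $t=0$ and $c_1,c_2<1$; or $t>0$ is fixed, $\|\Sigma\|$ is bounded, and the empirical spectral distribution (ESD) $F^\Sigma$ converges weakly to $H$.
\end{ass}

\begin{rmk}
For $t=0$ the eigenvalues of $T$ do not depend on $\Sigma$, so we take $\Sigma=I$ and $H=\delta_1$.
\end{rmk}

Put $c=c_1$, $\tau=\min(c_2,1)$ and $D=\tau\delta_1+(1-\tau)\delta_0$. For $\Im z>0$, consider the following system in unknowns $a,b$ with $\Im a\ge0$ and $\Im b\ge0$:
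\begin{equation}\label{sys}
\begin{aligned}
a&=c\int M_1(z,\sigma)\,dH(\sigma),& M_1(z,\sigma)&=-\frac{\sigma}{tz+\sigma b},\\
b&=\int M_2(z,\lambda)\,dD(\lambda),& M_2(z,\lambda)&=-\frac1{(\lambda-z)^{-1}+a}.
\end{aligned}
\end{equation}
Throughout, objects defined for $\Im z>0$ are extended to $\Im z<0$ by complex conjugation. Let
\begin{equation}\label{kappa}
\kappa(z,w)=c\int M_1(z,\sigma)M_1(w,\sigma)\,dH(\sigma)\cdot\int M_2(z,\lambda)M_2(w,\lambda)\,dD(\lambda).
\end{equation}

\begin{prop}\label{p1}
The system \eqref{sys} has a unique solution. For Gaussian $W$, the ESD of $T$ converges in probability to the probability measure $\mu$ on $[0,1]$ determined by
\begin{equation}\label{mu}
c\int\frac{\lambda\,d\mu(\lambda)}{\lambda-z}=\frac{\tau a}{1+(1-z)a}.
\end{equation}
With $\Omega=\mathbb C\setminus\supp\mu$, the function $\kappa$ extends holomorphically to $\Omega^2$, and $|\kappa|<1$ there.
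\end{prop}

A subscript $n$ on $a,b,\kappa,\mu$ means that $(c,\tau,H)$ is replaced by $(p_1/n,\min(p_2/n,1),F^\Sigma)$. Thus $\mu$ is the LSD, and $\mu_n$ is the centering measure $F^{c_{1n},c_{2n}}$ of \cite{YP}. Write
\[
N_n(\phi)=\tr\phi(T)-p_1\int\phi\,d\mu_n .
\]

\begin{teo}\label{t1}
Under Assumptions \ref{a1}--\ref{a3}, let $\phi_1,\dots,\phi_l$ be real $C^\infty$ functions on $\mathbb R$. Then $(N_n(\phi_1),\dots,N_n(\phi_l))$ converges weakly to a Gaussian vector $(X_{\phi_1},\dots,X_{\phi_l})$. If the $\phi_i$ are analytic near $\supp\mu$, then
\begin{align}
\E X_{\phi_i}&=\frac1{4\pi\ii}\oint\phi_i(z)\,\frac{d}{dz}\log\bigl(1-\kappa(z,z)\bigr)\,dz,\label{mean}\\
\cov(X_{\phi_i},X_{\phi_j})&=\frac1{2\pi^2}\oint\!\oint\phi_i(z)\phi_j(w)\,\partial_z\partial_w\log\bigl(1-\kappa(z,w)\bigr)\,dz\,dw.\label{cov}
\end{align}
The contours are positively oriented finite unions of closed curves that enclose $\supp\mu$ within the domain of analyticity.
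\end{teo}

The next result admits test functions, such as $\log(1-\lambda)$, that are not smooth on all of $[0,1]$.

\begin{teo}\label{t2}
Suppose that Assumptions \ref{a1}--\ref{a3} hold.
\begin{itemize}
\item[(a)] Let $O\subset\mathbb R$ be open, and let a compact subset of $O$ contain $\supp\mu_n$ for all large $n$. Then, with probability tending to one, all eigenvalues of $T$ lie in $O$. Theorem~\ref{t1} holds for functions that are smooth only on $O$.
\item[(b)] Every open $O\supset\supp\mu$ satisfies this condition if $t=0$. The same is true for $t>0$ if all eigenvalues of $\Sigma$ lie within $o(1)$ of $\supp H$, and either $c_2<1$ or $p_2\ge n$.
\end{itemize}
\end{teo}

\begin{rmk}
A condition like that in (a) is implicit in \cite[Theorem 2.3]{YP}. The statistic integrates $\phi$ against $\mu_n$, and a spike of $\Sigma$ can place part of $\supp\mu_n$ away from $\supp\mu$, where $\phi$ might have a pole. Part (b) shows that the condition is automatic without spikes. Complex valued test functions are covered by taking real and imaginary parts on the real axis.
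\end{rmk}

\section{The classical and regularized statistics}\label{sec3}

We now state Theorems 2.2 and 2.3 of \cite{YP}. For $c_2<1$ put $q=c_2/(1-c_2)$. As their formulas require, analyticity is imposed on the transformed functions $f_i$.

\begin{cor}\label{c1}
Under Assumptions \ref{a1}--\ref{a3}, let $t=0$ and $c_1<c_2$. Put
\[
\bar y_1=\frac{c_1}{1-c_2},\quad \bar y_2=\frac{c_1}{c_2},\quad h=\sqrt{\bar y_1+\bar y_2-\bar y_1\bar y_2},\quad \lambda(\zeta)=\frac{(1+h\zeta)(1+h/\zeta)}{(1-\bar y_2)^2}.
\]
Suppose that the functions $f_i(\lambda)=\phi_i(1/(1+\lambda/q))$ are analytic near $[\lambda(-1),\lambda(1)]$. Then the CLT holds with
\begin{align*}
\E X_{\phi_i}&=\frac1{4\pi\ii}\oint f_i(\lambda(\zeta))\Bigl[\frac1{\zeta-1}+\frac1{\zeta+1}-\frac2{\zeta+\bar y_2/h}\Bigr]d\zeta,\\
\cov(X_{\phi_i},X_{\phi_j})&=-\frac1{2\pi^2}\oint\!\oint\frac{f_i(\lambda(\zeta_1))f_j(\lambda(\zeta_2))}{(\zeta_1-\zeta_2)^2}\,d\zeta_1\,d\zeta_2,
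\end{align*}
on circles about the origin with distinct radii slightly larger than one.
\end{cor}

\begin{rmk}
The covariance in \cite[Theorem 2.2]{YP} is printed with $4\pi^2$ in place of $2\pi^2$. This is a misprint. For $\phi(\lambda)=\lambda$ our formula gives the variance $2c_1c_2(1-c_1)(1-c_2)$, which is the value in Remark 3 of that paper.
\end{rmk}

For $t>0$ and $c_2<1$, put $y_1=c_1/c_2$ and $y_2=c_1/(1-c_2)$. The functions $m=m_{y_2t}$ and $\um=\um_{\mathbf y}$ of \cite{YP} are the Stieltjes transforms of measures on $[0,\infty)$ that solve
\begin{equation}\label{ypeq}
m(v)=\int\frac{(1-c_2)\sigma\,dH(\sigma)}{t-(1-c_2)\sigma(v-\varpi(v))},\qquad \varpi=\frac1{1+y_2m},\qquad \zeta=-\frac1{\um(\zeta)}+y_1m(-\um(\zeta)).
\end{equation}
For $c_2\ge1$, their Stieltjes transform $\us$ solves $\zeta=-1/\us+c_1\int\sigma(1+\sigma\us)^{-1}dH(\sigma)$.

\begin{cor}\label{c2}
Let $t>0$, and let the $\phi_i$ be as in Theorem \ref{t1} or \ref{t2} and analytic near $\supp\mu$.
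\begin{itemize}
\item[(a)] If $c_2<1$, put $f_i(\zeta)=\phi_i(q\zeta/(1+q\zeta))$ and $\omega=\um+\varpi(-\um)$. The CLT holds with
\begin{align*}
\E X_{\phi_i}&=\frac1{4\pi\ii}\oint f_i\,d\log\frac{\um^2}{\omega'},\\
\cov(X_{\phi_i},X_{\phi_j})&=-\frac1{2\pi^2}\oint\!\oint f_i(\zeta_1)f_j(\zeta_2)\Bigl[\frac{\omega'(\zeta_1)\omega'(\zeta_2)}{(\omega(\zeta_1)-\omega(\zeta_2))^2}-\frac1{(\zeta_1-\zeta_2)^2}\Bigr]d\zeta_1\,d\zeta_2 .
\end{align*}
\item[(b)] If $c_2\ge1$, the same formulas hold with $f_i(\zeta)=\phi_i(\zeta/(t+\zeta))$ and $\omega=\um=\us$.
\end{itemize}
The contours are nonintersecting and enclose the image of $\supp\mu$ in the $\zeta$-plane.
\end{cor}

\begin{rmk}
These are the formulas of \cite[Theorem 2.3]{YP} in compact form. In (a), their auxiliary functions satisfy $h=-\um'$ and $\omega'=-h(1+g)$. So the first and third terms of their covariance kernel cancel, and the fourth is the first term above. Differentiating \eqref{ypeq} gives
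\[
\um^2/\omega'=\bigl(1-y_1\um^2m'(-\um)\bigr)\bigl(1-y_2\varpi^2(-\um)\,m_2(-\um)\bigr),
\]
with $m_2$ as in \cite{YP}. The logarithmic derivative of the first factor gives the first term of their mean, and that of the second gives the two terms containing $h$. In (b), the term $(\zeta_1-\zeta_2)^{-2}$ integrates to zero, and $\us^2/\us'=1-c_1\int\sigma^2\us^2(1+\sigma\us)^{-2}dH$. This gives their formulas, once the misprinted $(1+\lambda\us^3)^{-3}$ is read as $(1+\lambda\us)^{-3}$ and the second $\phi_i$ as $\phi_j$.
\end{rmk}

\appendix
\section{Some useful lemmas and proof of the CLT}\label{appA}

Write $p=p_1$. The variables $z,w$ range over a bounded subset of $\mathbb C\setminus\mathbb R$. The letter $K$ denotes a bound $C|\Im z\,\Im w|^{-k}$, with $w$ omitted when it is absent. Here $k$ is an absolute constant, and $C$ does not depend on $n$, $P$, $z$, $w$ or the interpolation parameters. Both may change at each occurrence. Error terms for matrices are in operator norm.

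For a standard Gaussian vector $Z$ we use $\E Z_if(Z)=\E\partial_if(Z)$ and the Poincar\'e inequality $\operatorname{Var}f(Z)\le\E\|\nabla f(Z)\|^2$. We also use two facts about invertibility. The second is needed only for $t=0$.
\begin{itemize}
\item[(F1)] (Koml\'os \cite{K}; see also \cite{BG}.) A square matrix with i.i.d.\ entries of a fixed nondegenerate law is singular with probability tending to zero.
\item[(F2)] (Tikhomirov \cite[Theorem 1]{Ti}.) For $\delta>1$ and $\gamma>0$ there are $u,v,N_0>0$ with the following property. Let $N\ge\max(N_0,\delta p)$, and let $A$ be $p\times N$ with i.i.d.\ entries such that $\sup_x\mathbb P(|A_{11}-x|\le\theta)\le1-\gamma$ for some $\theta>0$. Then $\mathbb P(s_{\min}(A+A')\le\theta u\sqrt N)\le e^{-vN}$ for every deterministic $A'$.
\end{itemize}

By (F1), the projection $P$ onto the row space of $V$ has rank $\min(p_2,n)$ with probability tending to one. We condition on $V$ and regard $P$ as a deterministic projection of this rank. After a similarity transformation,
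\[
T=S^{-1}WPW^T/n,\qquad S=WW^T/n+B,\qquad B=t\Sigma^{-1}.
\]

\subsection{Some useful lemmas}

\begin{lem}\label{l1}
The system \eqref{sys} has a unique solution, which is continuous in $(z,c,\tau,H)$. For $\Im z>0$, and also with the subscript $n$ when $n$ is large,
\[
|a|+|b|+|M_1|+|M_2|\le K,\qquad \Im b\ge1/K,\qquad |\kappa(z,w)|\le1-1/K.
\]
\end{lem}

\begin{proof}
For $\Im u\ge0$ put
\[
f(u)=-\int\frac{dD(\lambda)}{(\lambda-z)^{-1}+u},\qquad \Phi(u)=-c\int\frac{\sigma\,dH(\sigma)}{tz+\sigma f(u)}.
\]
Since $\Im(\lambda-z)^{-1}\ge1/K$ and $|\lambda-z|^{-1}\le K$, we have $|f(u)|\le K$ and $\Im f(u)\ge K^{-1}(1+|u|)^{-2}$. So $\Phi$ maps the closed upper half-plane continuously into itself. If $t>0$, then $|\Phi|\le K$. If $t=0$, then $\Phi=-c/f$ and $uf(u)=-1+O(K/|u|)$ for $|u|\ge K$. As $c<1$, this gives $|\Phi(u)|<|u|$ for $|u|\ge K$. In both cases $\Phi$ preserves a large half-disc, so it has a fixed point $a$ by Brouwer's theorem, and every fixed point has $|a|\le K$. The bounds on $b=f(a)$, $M_2$ and $|M_1|\le1/\Im b$ follow.

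Next, $\Im M_1\ge|M_1|^2\,\Im b$ and $\Im M_2\ge|M_2|^2(\Im a+1/K)$. Integrating and multiplying,
\[
\kappa(z,\bar z)\le\frac{\Im a}{\Im b}\cdot\frac{\Im b}{\Im a+1/K}\le1-1/K .
\]
By Cauchy--Schwarz, $|\kappa(z,w)|^2\le\kappa(z,\bar z)\kappa(w,\bar w)$. Two solutions at the same $z$ satisfy $a-\tilde a=\tilde\kappa\,(a-\tilde a)$, where $\tilde\kappa$ is \eqref{kappa} formed from the two solutions. The same bound gives $|\tilde\kappa|<1$, which proves uniqueness. Continuity follows from the bounds and uniqueness, by taking subsequential limits.
\end{proof}

We now linearize. Matrices of size $p+n$ are split into blocks of sizes $p$ and $n$, with coordinate projections $\Pi_1$ and $\Pi_2$. The index $i$ runs over the first block and $j$ over the second. Put $\langle A\rangle=n^{-1}\tr A$ and $\cS(A)=\langle\Pi_2A\rangle\Pi_1+\langle\Pi_1A\rangle\Pi_2$. For a real $p\times n$ matrix $U$, let
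\[
\widehat U=\frac1{\sqrt n}\begin{pmatrix}0&U\\U^T&0\end{pmatrix}=\frac1{\sqrt n}\sum_{i,j}U_{ij}J_{ij},\qquad J_{ij}=e_ie_j^T+e_je_i^T,\qquad
\Lambda=\begin{pmatrix}zB&0\\0&(P-z)^{-1}\end{pmatrix}.
\]
Schur's formula gives
\begin{equation}\label{schur}
|\det(\widehat W-\Lambda)|=\det S\cdot|\det(T-z)|\big/|\det(P-z)|.
\end{equation}
Put $\Delta=b_n\Pi_1+a_n\Pi_2$ and $M=-(\Lambda+\Delta)^{-1}$. Then $M$ is block diagonal, $\|M\|\le K$, and \eqref{sys} says that $\cS(M)=\Delta$. Moreover
\[
\kappa_n(z,w)=\gamma_1\gamma_2,\qquad \gamma_l=\langle\Pi_lM(z)M(w)\rangle .
\]
For $0\le s\le1$, $\Im z>0$ and $\varepsilon=n^{-2}$, the path is
\begin{equation}\label{path}
L_s=\sqrt s\,\widehat U-\Lambda-(1-s)\Delta-\ii s\varepsilon I,\qquad G=L_s^{-1}.
\end{equation}
It runs from $L_0=M^{-1}$ to $L_1=\widehat U-\Lambda-\ii\varepsilon I$. The term with $\varepsilon$ serves only to keep $G$ bounded when $t=0$. The matrix $G$ is symmetric, and $\partial_{ij}=\partial/\partial U_{ij}$ acts by
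\begin{equation}\label{dG}
\partial_{ij}G=-\sqrt{s/n}\;GJ_{ij}G .
\end{equation}
Let $Z$ be a $p\times n$ standard Gaussian matrix independent of $W$.

\begin{lem}\label{l2}
Let $U=\sqrt r\,W+\sqrt{1-r}\,Z$ with $0\le r\le1$. There are variables $\rho_j\in\{1,n^2\}$, not depending on column $j$ of $W$ and $Z$, such that $\mathbb P(\rho_j\ne1)\le Ce^{-n/C}$ and
\[
\|G\|\le K\rho_j\qquad\text{for all $s$, $z$ and all values of column $j$ of $U$.}
\]
On $\{\rho_j=1\}$ the bound holds for every $\varepsilon\in[0,1]$.
\end{lem}

\begin{proof}
If $t>0$ or $s\le1/2$, then $-\Im L_s\ge I/K$, so $\|G\|\le K$. For $t>0$ take $\rho_j=1$.

Let $t=0$ and $s>1/2$. Then $-\Im L_s\ge\Pi_2/K+s\varepsilon I$, so $\|G\|\le2n^2$. Delete column $j$ of $U$, condition on the summand with the smaller coefficient, and apply (F2). Outside an exponentially unlikely event, the remaining matrix has $s_{\min}\ge\sqrt n/C$. Set $\rho_j=n^2$ on that event and $\rho_j=1$ otherwise.

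Suppose $\rho_j=1$. Let $\mathbf u=(\mathbf u_1,\mathbf u_2)$ be a unit vector and $e=\|L_s\mathbf u\|$. The imaginary part of $\mathbf u^*L_s\mathbf u$ gives $\|\mathbf u_2\|^2\le Ke$. The second block row of $L_s\mathbf u$ gives
\[
\|\mathbf u_1\|\le C\|U^T\mathbf u_1\|/\sqrt n\le Ce+K\|\mathbf u_2\|.
\]
Hence $1\le K(e+e^2)$, and so $e\ge1/K$.
\end{proof}

In particular, all moments of $\rho_j$ are bounded. We write $\rho$ for any one of the $\rho_j$.

\begin{lem}\label{l3}
Let $U=Z$ and $Q(z,w)=n^{-1}\sum_{i,j}G_{ij}(z)G_{ij}(w)$. Uniformly in $s$ and in deterministic $A$ with $\|A\|\le1$,
\[
\E\bigl|\langle A(G-M)\rangle\bigr|^2\le\frac K{n^2},\qquad \E\Bigl|Q(z,w)-\frac{s\kappa_n(z,w)}{1-s^2\kappa_n(z,w)}\Bigr|\le\frac Kn .
\]
\end{lem}

\begin{proof}
Write $G'=G(w)$, $M'=M(w)$ and $F=G\Pi_2G'$, so that $Q=\langle\Pi_1F\rangle$. By \eqref{dG}, the derivatives $\partial_{ij}$ of $\langle AG\rangle$ and $\langle AF\rangle$ have the form $n^{-3/2}(R_{ij}+R_{ji})$, where the matrix $R$ does not depend on $i,j$ and $\|R\|\le K\rho^3$. The Poincar\'e inequality gives
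\begin{equation}\label{var}
\operatorname{Var}\langle AG\rangle+\operatorname{Var}\langle AF\rangle\le K/n^2 .
\end{equation}
It remains to find the expectations. We use the two identities
\begin{gather}
G=M-M(\sqrt s\,\widehat Z+s\Delta)G+O(K\rho/n^2),\label{res}\\
\frac1n\sum_{i,j}J_{ij}AJ_{ij}=\cS(A)+\frac1n(\Pi_1A^T\Pi_2+\Pi_2A^T\Pi_1).\notag
\end{gather}
By the second identity and \eqref{dG}, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\begin{aligned}
\sqrt s\,\E\widehat ZG&=-s\,\E[\cS(G)G]+O(K/n),\\
\sqrt s\,\E\widehat ZF&=-s\,\E[\cS(G)F+\cS(F)G']+O(K/n).
\end{aligned}
\end{equation}
By \eqref{var}, we may replace $\cS(G)$ and $\cS(F)$ here by their expectations.

Put $R=\E G-M$ and $e(s)=\|R\|$. From \eqref{res}, \eqref{ibp} and $\Delta=\cS(M)$,
\begin{equation}\label{R}
R=sM\cS(R)\,\E G+O(K/n)=sM\cS(R)M+O\bigl(K(e^2+1/n)\bigr).
\end{equation}
The block traces $r_l=\langle\Pi_lR\rangle$ therefore satisfy $r_1=s\gamma_1r_2$ and $r_2=s\gamma_2r_1$, with $w=z$, up to errors of the same form. This system has determinant $1-s^2\kappa_n(z,z)$, of modulus at least $1/K$. So $|r_l|\le K(e^2+1/n)$, and \eqref{R} gives $e\le K_0(e^2+1/n)$ for some bound $K_0$ of type $K$.

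If $n>4K_0^2$, this inequality excludes the value $e=2K_0/n$. As $e(s)$ is continuous and $e(0)=0$, we get $e\le2K_0/n$ for all $s$. If $n\le4K_0^2$, then trivially $e\le K\le4KK_0^2/n$. Thus $\|\E G-M\|\le K/n$, and the first claim follows from \eqref{var}.

Now multiply \eqref{res} on the right by $\Pi_2G'$. By \eqref{ibp} and the bound just proved,
\[
\E F=M\Pi_2M'+sM\cS(\E F)M'+O(K/n).
\]
So $f_l=\langle\Pi_l\,\E F\rangle$ satisfy $f_1=s\gamma_1f_2+O(K/n)$ and $f_2=\gamma_2+s\gamma_2f_1+O(K/n)$. Solving gives $\E Q=f_1=s\kappa_n/(1-s^2\kappa_n)+O(K/n)$, and \eqref{var} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

Existence and uniqueness are in Lemma~\ref{l1}. Take $W=Z$. The upper left block of $(\widehat Z-\Lambda)^{-1}$ is $(T-z)^{-1}S^{-1}$, and block inversion gives
\[
\tr\bigl[\diag(0,P)(\widehat Z-\Lambda)^{-1}\bigr]=(1-z)^2\tr\bigl[T(T-z)^{-1}\bigr]-(1-z)\operatorname{rank}P .
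\]
By Lemmas \ref{l2} and \ref{l3} at $s=1$, the left side divided by $n$ tends to $\tau M_2(z,1)$ in probability. Hence $\langle T(T-z)^{-1}\rangle\to\tau a/(1+(1-z)a)$. Since $T(T-z)^{-1}=I+z(T-z)^{-1}$, the Stieltjes transform of the ESD converges. This proves the statement about $\mu$.

To continue $\kappa$, put $x=z/(z-1)$, $\alpha=-za$ and $\beta=b/z$. The system \eqref{sys} becomes
\begin{equation}\label{ab}
\alpha=c\int\frac{\sigma\,dH(\sigma)}{t+\sigma\beta},\qquad \beta=\frac\tau{x+\alpha}+\frac{1-\tau}{1+\alpha}.
\end{equation}
Let subscripts $1$ and $2$ denote values at $z$ and $w$. Subtract each equation at $w$ from the same equation at $z$, and eliminate $\alpha_1-\alpha_2$. This gives
\begin{equation}\label{kid}
\bigl(1-\kappa(z,w)\bigr)(\beta_1-\beta_2)=-\frac{\tau(x_1-x_2)}{(x_1+\alpha_1)(x_2+\alpha_2)}.
\end{equation}
Solving \eqref{mu} for $a$ shows that $a$, and hence $\alpha$ and $\beta$, are meromorphic on $\Omega$. By \eqref{kid}, $\beta$ is not constant and $\kappa$ is meromorphic on the connected set $\Omega^2$. It satisfies $|\kappa|<1$ on a dense subset. So it is holomorphic by Riemann's extension theorem, and $|\kappa|<1$ everywhere by the maximum principle.\qed

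\subsection{Proof of Theorem \ref{t1}}

By linearity and the Cram\'er--Wold device, it suffices to find the limit of $\E e^{\ii N_n(\phi)}$ for each real smooth $\phi$. We may assume that $\phi$ has compact support.

\medskip\noindent\emph{Step 1: reduction to log-determinants.}
Let $\chi$ be an even smooth cutoff equal to one near zero, and put
\[
\tilde\phi(\lambda+\ii\eta)=\chi(\eta)\sum_{k=0}^N\frac{(-1)^k\phi^{(2k)}(\lambda)\eta^{2k}}{(2k)!},\qquad d\nu=\frac1{2\pi}\nabla^2\tilde\phi\;d\lambda\,d\eta .
\]
The signed measure $\nu$ is compactly supported and invariant under conjugation, and its density is $O(\eta^{2N})$. Fix $N$ so large that every bound $K$ in the proof is integrable against $|\nu|$ in each variable. Green's formula gives $\int d\nu=0$ and $\int\log|\lambda-z|\,d\nu(z)=\phi(\lambda)$ for real $\lambda$. Define
\[
\Theta_s(U)=\int\bigl(\log|\det L_s|-\log|\det L_0|-sn\,a_nb_n\bigr)\,d\nu .
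\]
By the symmetry of $\nu$, this is real, and real parts may be omitted when we differentiate $\log|\det L_s|$ under the integral.

On $\{\rho=1\}$, removing $\varepsilon$ changes $\log|\det L_1|$ by at most $K/n$. So \eqref{schur} gives
\begin{equation}\label{theta}
\Theta_1(W)=\tr\phi(T)-C_n+o_{\mathbb P}(1),\qquad C_n=\int\bigl(\log|\det L_0|+\log|\det(P-z)|+na_nb_n\bigr)\,d\nu .
\end{equation}

\medskip\noindent\emph{Step 2: Gaussian entries.}
Let $\Psi=e^{\ii\Theta_s(Z)}$, $\psi(s)=\E\Psi$ and $g_l=\langle\Pi_lG\rangle$. Then $\psi(0)=1$. For $0<s\le1$,
\[
\partial_s\Theta_s=\int\Bigl(\frac1{\sqrt{sn}}\sum_{i,j}Z_{ij}G_{ij}+n(b_ng_1+a_ng_2-a_nb_n)\Bigr)d\nu+O(\rho/n).
\]
We integrate by parts in $Z_{ij}$, using
\[
\partial_{ij}G_{ij}=-\sqrt{s/n}\,(G_{ii}G_{jj}+G_{ij}^2),\qquad \partial_{ij}\Psi=2\ii\sqrt{s/n}\;\Psi\int G_{ij}(w)\,d\nu(w).
\]
The term $G_{ii}G_{jj}$ contributes $-ng_1g_2$, which combines with the other terms of order $n$ into a product:
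\begin{equation}\label{key}
\psi'(s)=-\E\Bigl[\Psi\Bigl(\ii\int\bigl[n(g_1-a_n)(g_2-b_n)+Q(z,z)\bigr]d\nu+2\iint Q(z,w)\,d\nu\,d\nu\Bigr)\Bigr]+O(1/n).
\end{equation}
By Lemma~\ref{l3}, the product contributes $O(1/n)$, and $Q$ may be replaced by $\bar Q_s=s\kappa_n/(1-s^2\kappa_n)$. Therefore
\[
\psi'(s)=-\Bigl(\ii\int\bar Q_s(z,z)\,d\nu+2\iint\bar Q_s(z,w)\,d\nu\,d\nu\Bigr)\psi(s)+O(1/n).
\]
The coefficient is bounded, and $\int_0^1\bar Q_s\,ds=-\frac12\log(1-\kappa_n)$. Solve this equation, and let $\kappa_n\to\kappa$ by Lemma~\ref{l1} and dominated convergence. We obtain $\psi(1)\to\exp(\ii\mathsf m-\mathsf v/2)$, where
\begin{equation}\label{mv}
\mathsf m=\frac12\int\log\bigl(1-\kappa(z,z)\bigr)\,d\nu,\qquad \mathsf v=-2\iint\log\bigl(1-\kappa(z,w)\bigr)\,d\nu\,d\nu .
\end{equation}

\medskip\noindent\emph{Step 3: general entries.}
Now let $\Psi=e^{\ii\Theta_1(U)}$ with $U=\sqrt r\,W+\sqrt{1-r}\,Z$. For $0<r<1$, integration by parts in $Z$ gives
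\begin{equation}\label{interp}
\frac d{dr}\E\Psi=\frac12\sum_{i,j}\E\bigl[r^{-1/2}W_{ij}\,\partial_{ij}\Psi-\partial_{ij}^2\Psi\bigr].
\end{equation}
By \eqref{dG} and Lemma~\ref{l2}, for $1\le k\le5$ and every value of $U_{ij}$,
\begin{equation}\label{der}
\partial_{ij}^k\Theta_1=(-1)^{k-1}(k-1)!\,n^{-k/2}\int\tr(GJ_{ij})^k\,d\nu,\qquad |\partial_{ij}^k\Psi|\le C\rho_j^k\,n^{-k/2}.
\end{equation}

Let $\xi$ have the law of $W_{11}$, and put $\mu_3=\E\xi^3$. Because $\E\xi^4=3$, the left side of the following inequality vanishes for cubic polynomials $f$. Subtracting the cubic Taylor polynomial of a general $f$ at zero therefore gives
\[
\bigl|\E\bigl[\xi f(\xi)-f'(\xi)-\tfrac12\mu_3f''(\xi)\bigr]\bigr|\le C\,\E\bigl[(1+\xi^4)\min(\|f'''\|_\infty,|\xi|\,\|f''''\|_\infty)\bigr].
\]
Apply this to $f=r^{-1/2}\partial_{ij}\Psi$ as a function of $W_{ij}$, conditionally on all other variables. By \eqref{interp} and \eqref{der},
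\[
\frac d{dr}\E\Psi=\frac{\mu_3\sqrt r}4\,\E\sum_{i,j}\partial_{ij}^3\Psi+O\Bigl(\E\bigl[(1+\xi^4)\min(1,|\xi|/\sqrt n)\bigr]\Bigr).
\]
The error tends to zero by dominated convergence. For the remaining sum, note that
\[
\tr GJ_{ij}=2G_{ij},\qquad \tr(GJ_{ij})^2=2G_{ij}^2+2G_{ii}G_{jj},\qquad \tr(GJ_{ij})^3=2G_{ij}^3+6G_{ij}G_{ii}G_{jj}.
\]
Thus $n^{3/2}\Psi^{-1}\partial_{ij}^3\Psi$ is a fixed linear combination of $\nu$-integrals of monomials $G_{ij}G'_{ii}G''_{jj}$ and $G_{ij}G'_{ij}G''_{ij}$, where $G,G',G''$ are resolvents at up to three points. The sum over $i,j$ of either monomial is at most $Cn\|G\|\|G'\|\|G''\|$ in modulus. Indeed, the first sum is a bilinear form of $G$ in the diagonals of $G'$ and $G''$, and the second is bounded by Cauchy--Schwarz. Hence $\E|\sum_{i,j}\partial_{ij}^3\Psi|=O(n^{-1/2})$.

So \eqref{interp} tends to zero uniformly in $r$. Apply Steps 2 and 3 to all real multiples of $\phi$. By \eqref{theta}, $\tr\phi(T)-C_n$ converges weakly to $N(\mathsf m,\mathsf v)$.

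\medskip\noindent\emph{Step 4: the centering.}
Fix a large $n$, replace $\Sigma$ and $P$ by direct sums of $k$ copies, and take Gaussian data of size $kp\times kn$. This leaves $a_n$ and $b_n$ unchanged and turns $C_n$ into $kC_n$. As $k\to\infty$, Steps 1 and 2 give $k^{-1}\tr\phi(T)\to C_n$ in probability. Proposition~\ref{p1} gives $k^{-1}\tr\phi(T)\to p\int\phi\,d\mu_n$. Hence $C_n=p\int\phi\,d\mu_n$, and the CLT is proved.

\medskip\noindent\emph{Step 5: contour integrals.}
Let $\phi$ be analytic near $\supp\mu$. There $\Re\phi(z)$ and $\tilde\phi$ have the same Taylor expansion in $\eta$ up to order $2N+1$. Using a symmetric cutoff, we may therefore arrange that $\tilde\phi=\Re\phi$ near $\supp\mu$ without losing any property used in Step 1. Near $\supp\mu$ we then have $\nu=0$ and $2\partial_z\tilde\phi=\phi'$. Since $\nabla^2=4\partial_{\bar z}\partial_z$, Stokes' theorem gives, for every $f$ holomorphic on $\Omega$,
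\[
\int f\,d\nu=-\frac1{2\pi\ii}\oint f\phi'\,dz=\frac1{2\pi\ii}\oint\phi f'\,dz .
\]
By Proposition~\ref{p1}, this applies to \eqref{mv} in each variable. It yields \eqref{mean} and, by polarization, \eqref{cov}.\qed

\subsection{Proof of Theorem \ref{t2}(a)}

The compact set in the statement contains $\supp\mu$, because $\mu_n\to\mu$ weakly. Let $\phi\ge0$ be smooth, zero near this set and equal to one outside $O$. Its centering term vanishes, and so do \eqref{mean} and \eqref{cov}. Hence $\tr\phi(T)\to0$ in probability, and with probability tending to one no eigenvalue lies outside $O$. Applying this to a smaller open set shows that a test function may be multiplied by a cutoff supported in $O$.\qed

\section{Supports and explicit formulas}\label{appB}

\subsection{Proof of Theorem \ref{t2}(b)}

Let $t=0$, and put $\ell_1=\sqrt{c_1(1-c_2)}$ and $\ell_2=\sqrt{c_2(1-c_1)}$. By \cite{W}, $\mu$ consists of a density with support $[(\ell_1-\ell_2)^2,(\ell_1+\ell_2)^2]$, an atom $(1-c_2/c_1)^+$ at $0$, and an atom $(1-(1-c_2)/c_1)^+$ at $1$. The interval reaches $0$ when $c_1=c_2$, and reaches $1$ when $c_1+c_2=1$. The claim follows.

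Let $t>0$ and $\lambda_0\in[0,1]\setminus\supp\mu$. Equations \eqref{sys} and \eqref{mu} give
\begin{equation}\label{herg}
c\int\frac{d\mu(\lambda)}{\lambda-z}=-c\int\frac{t\,dH(\sigma)}{tz+\sigma b}+\int\frac{a\,dD(\lambda)}{1+(\lambda-z)a}.
\end{equation}
Taking imaginary parts and dividing by $\Im z$, we find
\[
c\int\frac{d\mu(\lambda)}{|\lambda-z|^2}\ge ct^2\int\frac{dH(\sigma)}{|tz+\sigma b|^2}+\int\Bigl|\frac a{1+(\lambda-z)a}\Bigr|^2dD(\lambda).
\]
The left side is bounded near $\lambda_0$. Hence so are $a$, the functions $(1+(\lambda-z)a)^{-1}$ for $\lambda\in\supp D$, and $b$. In particular, the meromorphic functions $a$ and $b$ are holomorphic at $\lambda_0$, and $b'\ge0$ on the nearby real axis.

We claim that $t\lambda_0+\sigma b(\lambda_0)\ne0$ for $\sigma\in\supp H$. Otherwise, for all $\sigma'\ge0$ near $\sigma$, the function $tz+\sigma'b(z)$ would have a real zero near $\lambda_0$. But $\int|tz+\sigma'b|^{-2}dH(\sigma')$ is bounded for real $z$ near $\lambda_0$, by Fatou's lemma. Integrating it over these $z$ would contradict Fubini's theorem.

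By the hypotheses on $\Sigma$ and $p_2$, the right sides of \eqref{sys} with parameters indexed by $n$ are now holomorphic on a fixed neighborhood of $(\lambda_0,a(\lambda_0),b(\lambda_0))$, and converge uniformly there. The limiting system has Jacobian determinant $1-\kappa(\lambda_0,\lambda_0)\ne0$ in $(a,b)$. For large $n$, the implicit function theorem gives locally unique holomorphic solutions on a fixed disc about $\lambda_0$. They continue $(a_n,b_n)$ from both half-planes, since $(a_n,b_n)\to(a,b)$ locally uniformly off the real axis. By \eqref{herg}, the Stieltjes transform of $\mu_n$ is holomorphic on this disc, so $\mu_n$ has no mass there. Compactness completes the proof.\qed

\subsection{Proofs of Corollaries \ref{c1} and \ref{c2}}

From \eqref{kid},
\begin{equation}\label{forms}
1-\kappa(z,z)=-\frac\tau{(x+\alpha)^2}\frac{dx}{d\beta},\qquad
\partial_z\partial_w\log(1-\kappa)\,dz\,dw=\frac{dx_1\,dx_2}{(x_1-x_2)^2}-\frac{d\beta_1\,d\beta_2}{(\beta_1-\beta_2)^2}.
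\end{equation}
Each of the last two forms is invariant under M\"obius changes of its variable. The first integrates to zero in \eqref{cov} over nonintersecting contours. It remains to identify $\beta$.

\medskip\noindent\emph{The regularized case.}
For $x>0$, the system \eqref{ab} has at most one solution with $\alpha\ge0$. Indeed, by the second equation, $\beta$ decreases and $\alpha\beta$ strictly increases with $\alpha$, whereas by the first, $\alpha\beta$ is nondecreasing in $\beta$. Our solution has $\alpha\ge0$ for $z<0$, that is, for $0<x<1$. This is because $a$ is the limit of $\langle(T-z)^{-1}S^{-1}\rangle$, the Stieltjes transform of a positive measure of bounded mass on $[0,1]$.

In case (a), put $z=q\zeta/(1+q\zeta)$, so that $x=-q\zeta$. By \eqref{ypeq}, the pair $\alpha=y_2m(-\um)$, $\beta=(1-c_2)\omega$ solves \eqref{ab}, with $x+\alpha=q/\um$. In case (b), put $z=\zeta/(t+\zeta)$, so that $x=-\zeta/t$. Then $\beta=t\us$ solves \eqref{ab}, with $x+\alpha=1/(t\us)$. In both cases $\alpha\ge0$ for $\zeta<0$. By uniqueness and analytic continuation, these are our solutions. Substituting them in \eqref{forms} proves Corollary~\ref{c2}.

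\medskip\noindent\emph{The classical case.}
If $c_1+c_2>1$, then $\mu$ has an isolated atom at $1$, where $\phi_i$ need not be regular. Apply Theorems \ref{t1} and \ref{t2} to a bump function at $1$, for which \eqref{mean} and \eqref{cov} vanish. With probability tending to one, exactly $p_1+p_2-n$ eigenvalues lie near $1$. They all equal $1$, because the row spaces of $W$ and $V$ meet in at least this dimension. So the atom cancels from $N_n(\phi_i)$, and we may set $\phi_i=0$ near it. Theorem~\ref{t2} now applies.

Here $\alpha=c_1/\beta$, and \eqref{ab} gives
\[
\frac{x-1}{x+\alpha}=\frac{1-c_1-\beta}{c_2},\qquad z=\frac{\ell_1^2}{\beta+c_1}+\frac{\ell_2^2}{1-c_1-\beta}.
\]
In the variable $\xi=\ell_2(\beta+c_1)/(\ell_1(1-c_1-\beta))$, these relations and \eqref{forms} become
\[
z=(\ell_1+\ell_2\xi)(\ell_1+\ell_2/\xi),\qquad 1-\kappa(z,z)=(1-c_1)(1-\xi^{-2}).
\]
Since $\kappa$ is bounded, $\xi\to\infty$ as $z\to\infty$, so the branch is $|\xi|>1$. Finally, substitute $\xi=-(\zeta+\epsilon)/(1+\epsilon\zeta)$ with $\epsilon=\ell_1/\ell_2=\bar y_2/h<1$. This map preserves the exterior of the unit circle, and it gives
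\[
z=\frac1{1+\lambda(\zeta)/q},\qquad 1-\xi^{-2}=\frac{(1-\epsilon^2)(\zeta^2-1)}{(\zeta+\epsilon)^2}.
\]
As $\beta$ is a M\"obius function of $\zeta$, formulas \eqref{mean}, \eqref{cov} and \eqref{forms} yield Corollary~\ref{c1}.\qed

\end{document}
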